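\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\ord}{ord}
\def\F{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Que}[thm]{Question}
\newtheorem{Exa}[thm]{Example}

\begin{document}

\title{An elementary approach to Slavov's version of the Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slavov showed that the map $(s,x,y)\mapsto(s,sx+L,sy+M)$ on $\F_q^3$ takes at
least $\frac{q^3}{4}-O(q^{5/2})$ values when $L,M$ are polynomials in separated
variables, $L=L(x)$, $M=M(y)$, or in mixed variables, $L=L(y)$, $M=M(x)$,
subject to some side conditions. We prove the first case by a few lines of double
counting, which also give the exact minimum for every $q$. We prove the second
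by counting the roots of one explicit determinant in one variable. That argument
works for all $L,M$ and recovers the bound $\frac{q^3+q^2}{4}$ of Bukh and Chao.
Neither proof has an error term or a side condition.
\end{abstract}

\section{Introduction}

The Kakeya problem asks how small a set can be if it contains a segment in every
direction. Its finite field analogue, with lines in place of segments, was posed
by Wolff \cite{W} and solved by Dvir \cite{D}, who showed that such a subset of
$\F_q^n$ has at least $q^n/n!$ points. In dimension three there are examples with
about $q^3/4$ points, defined by quadratic equations \cite{SS}.

These examples led Slavov \cite{S} to study families of lines that depend
algebraically on the direction. Given functions $L,M\colon\F_q^2\to\F_q$, define
\[
\varphi\colon\F_q^3\longrightarrow\F_q^3,\qquad
\varphi(s,x,y)=\bigl(s,\ sx+L(x,y),\ sy+M(x,y)\bigr).
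\]
Throughout, $E$ denotes the image of $\varphi$. It is a union of $q^2$ lines, one
in each direction $(1,x,y)$.

\begin{Conj}[Slavov]\label{conj}
If $L,M$ are polynomials of bounded degree, then
$|E|\geq\frac{q^3}{4}-O(q^{5/2})$.
\end{Conj}

The main results of \cite{S} are two cases of this statement. Proposition~2 there
treats \emph{separated variables}, $L=L(x)$ and $M=M(y)$, in characteristic at
least $5$. Proposition~3 there treats \emph{mixed variables}, $L=L(y)$ and
$M=M(x)$, and requires $L'(0)M'(0)\neq0$ if both polynomials are additive up to a
constant. The proofs rest on the Lang--Weil estimate and on irreducibility
theorems, including those of Schinzel and Zieve.

The whole conjecture follows from later work of Bukh and Chao \cite{BC}, who
proved that $|E|\geq q^5/(2q-1)^2$. In \cite[Section 2]{BC} they also give a short
argument that yields $|E|\geq(q^3+q^2)/4$, using trivariate polynomials that
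vanish to order two on $E$. This is the simplest earlier proof of Slavov's
results that we know, and the closest work to ours.

We show that the separated case needs neither algebraic geometry nor the
polynomial method, and that its answer can be found exactly.

\begin{Prop}\label{separated}
Let $q$ be any prime power, and let $L=L(x)$ and $M=M(y)$ be arbitrary functions.
Then
\[
|E|\geq\frac{q^2(q+2)}{4},\qquad\text{and}\qquad
|E|\geq\frac{q(q+1)^2}{4}\quad\text{if $q$ is odd.}
\]
\end{Prop}

Both bounds exceed those of \cite{BC}. The first is attained for every even $q$,
and the second for every odd $q$ (Example \ref{sharp}). Our proof of the mixed
case makes no use of the shape of $L$ and $M$, so we state the result in general.
The inequality is that of Bukh and Chao; our contribution is the proof.

\begin{Prop}\label{mixed}
Let $q$ be any prime power, and let $L,M\colon\F_q^2\to\F_q$ be arbitrary
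functions. Then
\[
|E|\geq\frac{q^3+q^2}{4}.
\]
\end{Prop}

A polynomial over a subfield $\F_{q_0}$ defines a function over each extension
$\F_q$. Hence these statements contain Propositions 2 and 3 of \cite{S},
respectively, and the second contains Conjecture \ref{conj}.

Both proofs are modelled on the plane. Take the $q$ lines $u=sx+L(x)$ in the
$(s,u)$-plane, and let $a$ be the number of them through a given point. Any two
meet exactly once, so $\sum a=q^2$ and $\sum a^2=2q^2-q$. This count goes back to
Carlitz \cite{C}, as explained in \cite[Section 3.1]{S}. Summing the inequality
$a(3-a)\leq2$, valid for integers, shows that the lines cover at least
$(q^2+q)/2$ points; compare Faber \cite{F}. For Proposition \ref{separated} we use
a two-variable form of this inequality. The same intersections are also recorded
by the Vandermonde determinant of the $q$ polynomials $Sx+L(x)\in\F_q[S]$, which
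has one linear factor for each pair of lines. For Proposition \ref{mixed} we use
the analogous determinant for lines in space.

\section{Our approach}

\subsection{The main idea}

When the variables are separated, each slice of $E$ with $s$ fixed is a product
of two value sets. Slavov's second proof estimates these sets for individual
$s$, which is why it needs irreducibility. The next inequality lets us work only
with sums over all $s$, and those can be computed exactly.

\begin{Lem}\label{integers}
For positive integers $a,b$ we have $ab(5-a-b)\leq4$.
\end{Lem}

\begin{proof}
The left side is positive only if $a+b\leq4$. Up to order, this leaves
$(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$, where the values are $3,4,3,4$.
\end{proof}

\subsection{A determinant in one variable}

For arbitrary $L,M$ and an indeterminate $S$, put
\[
\Delta(S)=\det\Bigl[\bigl(Sx+L(x,y)\bigr)^i\,\bigl(Sy+M(x,y)\bigr)^j\Bigr]
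\in\F_q[S].
\]
The $q^2$ rows are indexed by $(x,y)\in\F_q^2$, and the $q^2$ columns by the pairs
of integers $0\leq i,j<q$. As usual, $0^0=1$. The following Lemma is needed only
in Section \ref{sec_mixed}.

\begin{Lem}\label{degree}
The polynomial $\Delta$ is nonzero and has degree $q^3-q^2$.
\end{Lem}

\begin{proof}
The entries of column $(i,j)$ are $x^iy^jS^{i+j}$ plus terms of lower degree.
So $\deg\Delta\leq\sum_{i,j}(i+j)=q^3-q^2$, and the coefficient of
$S^{q^3-q^2}$ is $\det[x^iy^j]$. This is nonzero, because $[x^iy^j]$ is the
Kronecker square of the invertible Vandermonde matrix $[x^i]$.
\end{proof}

\section{Main results}

\subsection{The case of separated variables}

\begin{proof}[Proof of Proposition \ref{separated}]
To each point $(s,u,v)\in\F_q^3$ attach the numbers
\[
a=\#\{x: sx+L(x)=u\},\qquad b=\#\{y: sy+M(y)=v\}.
\]
The point has $ab$ preimages under $\varphi$, so $\sum_E ab=q^3$. Likewise,
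$\sum_E a^2b$ counts the tuples $(s,x,x',y)$ with $sx+L(x)=sx'+L(x')$. There are
$q^3$ of these with $x=x'$, and $q^2(q-1)$ with $x\neq x'$, since then $s$ is
determined. Thus $\sum_E a^2b=2q^3-q^2$, and the same holds for $\sum_E ab^2$.
By Lemma \ref{integers},
\begin{equation}\label{count}
4|E|\ \geq\ \sum_E ab(5-a-b)\ =\ 5q^3-2(2q^3-q^2)\ =\ q^3+2q^2.
\end{equation}
This is the first bound, which already contains Slavov's result.

Now let $q$ be odd. For each fixed $s$ we have $\sum_u a=\sum_v b=q$, so there is
a point $(s,u,v)$ where $a$ and $b$ are both odd. It lies in $E$, and its term in
\eqref{count} is odd, hence at most $3$. These $q$ points improve \eqref{count}
to $4|E|-q\geq q^3+2q^2$.
\end{proof}

\begin{Exa}\label{sharp}
For odd $q$, take $L=x^2$ and $M=y^2$; this is the construction of Dvir presented
in \cite{SS}. Each map $x\mapsto x^2+sx$ takes $(q+1)/2$ values, so
$|E|=q(q+1)^2/4$.

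For even $q$, take $L=x^2$ and $M=y^2+y$, a small variation on the construction in
\cite{SS}. The additive map $x\mapsto x^2+cx$ takes $q$ values if $c=0$, and
$q/2$ values otherwise. So the slices $s=0$ and $s=1$ of $E$ have $q^2/2$ points
each, and the other slices have $q^2/4$. The total is $q^2(q+2)/4$.
\end{Exa}

\subsection{The case of mixed variables}\label{sec_mixed}

Here $L$ and $M$ are arbitrary. We show that a small slice of $E$ forces a root of
$\Delta$ of high multiplicity.

\begin{proof}[Proof of Proposition \ref{mixed}]
Fix $c\in\F_q$, put $z=S-c$, and let $E_c$ be the set of points of $E$ with first
coordinate $c$. If $\varphi(c,x,y)=P=(c,u,v)$, then row $(x,y)$ of the matrix
defining $\Delta$ has entries $(u+zx)^i(v+zy)^j$. By the binomial theorem, this
row equals
\[
A_P+zx\,B_P+zy\,C_P+z^2R_{x,y},
\]
where $A_P,B_P,C_P$ are constant vectors depending only on $P$, and $R_{x,y}$ is
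a vector of polynomials.

Expand $\Delta$ by multilinearity, choosing one of the four summands in each row.
A term with $\alpha$ rows of type $A$ and $\beta$ rows of type $B$ or $C$ is
divisible by $z^{2q^2-2\alpha-\beta}$. A term that uses the same vector twice is
zero, so every nonzero term has $\alpha\leq|E_c|$ and $\beta\leq2|E_c|$.
Therefore
\[
\ord_{S=c}\Delta\ \geq\ 2q^2-4|E_c|.
\]
Summing over $c\in\F_q$ and applying Lemma \ref{degree} gives
$q^3-q^2\geq2q^3-4|E|$, as required.
\end{proof}

\begin{Rem}
This proof can be viewed as a dual form of the one in \cite[Section 2]{BC}. The
exponent range $i,j<q$ and the use of first-order data at the points of $E$ come
from there. Bukh and Chao set up a space of trivariate polynomials with bounds on
both total and partial degrees, and compare its dimension with a count of
vanishing conditions. They then rule out a nonzero solution by restricting it to
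each line and examining its top homogeneous part. Here there is no auxiliary
space and no unknown polynomial: we write down $\Delta$ and count its roots once.
The saving is smaller than in the separated case, where no polynomial is needed
at all.
\end{Rem}

\begin{Rem}
Using Taylor expansion to show that a determinant of monomials is small, or highly
divisible, is the device behind the determinant method of Bombieri--Pila
\cite{BP} and Heath-Brown \cite{HB}. A related idea appears in the work of
Koll\'ar \cite{K}, who bounds the intersections in a configuration of lines
through their local contributions to its arithmetic genus. We use no result from
these papers.
\end{Rem}

\begin{Exa}
For unrestricted mixed variables, the constant $\frac14$ cannot be raised. Let $q$
be a power of $4$, and take $L=y^2$, $M=x^2$. The additive map
$(x,y)\mapsto(sx+y^2,sy+x^2)$ is bijective for $s=0$. For $s\neq0$ its kernel is
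given by $y=x^2/s$ and $x^4=s^3x$, and so has four elements. Hence
$|E|=q^2+(q-1)q^2/4=q^2(q+3)/4$.
\end{Exa}

\subsection{Open questions}

Bukh and Chao \cite[Section 4]{BC} ask for the second-order term in the minimum
size of a set containing a line in every direction outside a fixed hyperplane. In
dimension three the coefficient of $q^2$ lies between $\frac14$ and $\frac12$.
Proposition \ref{separated} shows that it is $\frac12$ among families with
separated variables. Our arguments do not settle the general case.

\begin{Que}
Does $|E|\geq q^2(q+2)/4$ hold for all functions $L,M\colon\F_q^2\to\F_q$?
\end{Que}

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs
and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BC} B. Bukh and T.-W. Chao, \emph{Sharp density bounds on the finite
field Kakeya problem}, Discrete Analysis 2021:26; arXiv:2108.00074.

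\bibitem{C} L. Carlitz, \emph{On the number of distinct values of a polynomial
with coefficients in a finite field}, Proc. Japan Acad. 31 (1955), 119--120.

\bibitem{D} Z. Dvir, \emph{On the size of Kakeya sets in finite fields},
J. Amer. Math. Soc. 22 (2009), 1093--1097.

\bibitem{F} X. W. C. Faber, \emph{On the finite field Kakeya problem in two
dimensions}, arXiv:math/0510356.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves
and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem{K} J. Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3},
Adv. Math. 271 (2015), 30--61; arXiv:1405.2243.

\bibitem{SS} S. Saraf and M. Sudan, \emph{An improved lower bound on the size of
Kakeya sets over finite fields}, Anal. PDE 1 (2008), 375--379.

\bibitem{S} K. Slavov, \emph{An algebraic geometry version of the Kakeya problem},
arXiv:1410.3701.

\bibitem{W} T. Wolff, \emph{Recent work connected with the Kakeya problem}, in
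Prospects in Mathematics, Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
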